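\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionH}{Assumption H}

\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\e{{\rm e}}
\def\eps{\varepsilon}
\newcommand{\Hn}{\cH^{\otimes n}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the exact moment asymptotics\\ for the stochastic wave equation\\ with time-independent noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

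\begin{abstract}
\noindent Balan, Chen and Chen found the exact growth of the $p$-th moment of the Skorohod solution to the wave equation with a time-independent Gaussian potential in dimension $d\le3$. We give a short and self-contained proof of their theorem. It uses no large deviation theorem and no compactification: the sharp upper bound comes from the concavity of the square root and the Markov property of Brownian motion. One argument covers all dimensions $d\le 3$ and all the noises. For white noise in dimension three it also gives the blow-up time of every moment of order $p\ge2$, as those authors conjectured.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{E:SWE}
\left\{\begin{array}{l}
\displaystyle \frac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\sqrt\theta\,u(t,x)\dot W(x),\qquad t>0,\ x\in\R^d,\\[2ex]
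\displaystyle u(0,x)=1,\qquad \frac{\partial u}{\partial t}(0,x)=0,
\end{array}\right.
\end{equation}
with $d\le3$, $\theta>0$, and the product taken in the Skorohod sense. The noise is a centered Gaussian family, indexed by the space $\cD$ of real, smooth, compactly supported functions on $\R^d$, such that
\[
\E[W(\varphi)W(\psi)]=\langle\varphi,\psi\rangle_\cH:=\int_{\R^d}\cF\varphi\,\overline{\cF\psi}\,d\mu,
\qquad \cF\varphi(\xi)=\int_{\R^d}\e^{-i\xi\cdot x}\varphi(x)\,dx.
\]
Both $\mu$ and $\gamma=\cF\mu$ are nonnegative tempered measures; in particular, $\mu$ is symmetric. We leave aside the trivial case $\mu=0$. For $d\le3$, the fundamental solution $G(t,\cdot)$ of the wave equation is a nonnegative measure carried by $\{|x|\le t\}$, and
\[
\cF G(t,\cdot)(\xi)=\frac{\sin(t|\xi|)}{|\xi|}.
\]

Balan, Chen and Chen \cite{BCC} determined the leading term of $\log\E|u(t,x)|^p$ as $t$ or $p$ grows. Our purpose is to prove their theorem briefly, from textbook facts only.

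\medskip

The hard part of the theorem is the sharp constant in the upper bound. In \cite{BCC} it is imported from the high-moment limit theorems of X.~Chen \cite{Chen07} and of Bass, Chen and Rosen \cite{BCR}. These treat white noise and the Riesz kernel, and must be adapted for other covariances. Chen and Eisenberg \cite{CE} follow the same strategy for fractional equations. Two recent papers take different routes to related problems in dimension one. Wang, Xia and Zheng \cite{WXZ} treat time-independent noise rougher than white noise. They obtain the constant from the large deviation principle of Mukherjee and Varadhan \cite{MV} on a compactified space of occupation measures. Balan, Chen and Wang \cite{BCW} treat time-dependent noise, using Gaussian isoperimetry and an asymptotic theorem for deterministic wave equations. In the present proof, the place of these results is taken by Lemma~\ref{L:key}, which is proved in under a page.

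\medskip

A single hypothesis is in force throughout.

\begin{assumptionH}
There is $\alpha\in(0,d]$ such that $\mu(cA)=c^\alpha\mu(A)$ for all $c>0$ and all Borel sets $A$.
\end{assumptionH}

This contains the three settings of \cite{BCC}. Their Assumption A concerns covariance functions with $\gamma(cx)=c^{-\alpha}\gamma(x)$ and $\alpha<d$. Their Assumptions B and C concern white noise, for which $\gamma=\delta_0$ and $\alpha=d$. We do not need their conditions that $\mu$ have a density and that $\gamma=K*K$ with $K\ge0$.

The results are expressed through
\[
\cM=\sup\Big\{\langle g^2*\gamma,g^2\rangle_{L^2}^{1/2}-\tfrac12\|\nabla g\|_{L^2}^2:\ g\in W^{1,2}(\R^d),\ \|g\|_{L^2}=1\Big\}.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $t_p=(p-1)^{1/(4-\alpha)}t$. The first theorem contains \cite[Theorem 1.6]{BCC}.

\begin{theorem}\label{T:Main}
Let $\alpha<3$. Then \eqref{E:SWE} has a unique solution, and $u(t,x)\in L^p(\Omega)$ for all $p\ge2$, $t>0$ and $x\in\R^d$. Jointly in $p\ge2$ and $t>0$,
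\begin{equation}\label{E:Main}
\lim_{t_p\to\infty}t_p^{-\frac{4-\alpha}{3-\alpha}}\log\|u(t,x)\|_p
=\mathsf K:=\theta^{\frac1{3-\alpha}}\,2^{-\frac{\alpha}{2(3-\alpha)}}\,\frac{3-\alpha}2
\left(\frac{2\cM^{1/2}}{4-\alpha}\right)^{\frac{4-\alpha}{3-\alpha}}.
\end{equation}
Consequently, for fixed $p\ge2$ and for fixed $t>0$ respectively,
\begin{align}
\lim_{t\to\infty}t^{-\frac{4-\alpha}{3-\alpha}}\log\E|u(t,x)|^p&=p(p-1)^{\frac1{3-\alpha}}\,\mathsf K,\label{E:tMain}\\
\lim_{p\to\infty}p^{-\frac{4-\alpha}{3-\alpha}}\log\E|u(t,x)|^p&=t^{\frac{4-\alpha}{3-\alpha}}\,\mathsf K.\label{E:pMain}
\end{align}
\end{theorem}

The critical case follows from the same estimates. Let $u_N$ be the sum of the terms of order at most $N$ in the chaos series \eqref{E:Series}.

\begin{theorem}\label{T:Critical}
Let $d=3$, $\gamma=\delta_0$ and $p\ge2$, and put
$T_p=\sqrt2\big/\big(\theta(p-1)\cM^{1/2}\big)$.
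\begin{enumerate}[(i)]
\item Equation \eqref{E:SWE} has a unique solution on $[0,T_2)\times\R^3$, and its chaos series converges in $L^p(\Omega)$ for $t<T_p$.
\item If $t>T_p$, then $\|u_N(t,x)\|_p\to\infty$ as $N\to\infty$. No $L^2(\Omega)$-solution exists beyond $T_2$, and $\|u(t,x)\|_p=\infty$ for $T_p<t<T_2$.
\end{enumerate}
\end{theorem}

Part (i) and the case $p=2$ of part (ii) form \cite[Theorem 1.7]{BCC}. The case $p>2$ of part (ii) was conjectured in \cite[Remark 1.10]{BCC}; we know of no earlier proof.

\begin{remark}[The idea]
The upper bound reduces to estimating $\E\,\e^{\lambda\|X_t\|}$, where $X_t$ is a Brownian occupation measure viewed in a Hilbert space. For a fixed unit vector $h$, the Feynman--Kac formula gives the right bound for $\E\,\e^{\lambda\langle h,X_t\rangle}$. The difficulty is the supremum over $h$, which is usually handled by compactness. Here we use the fact that the direction of a long vector changes slowly. Over one block of time, $\|X\|$ increases by little more than the increment of $X$ in the direction that $X$ had at the start of the block. This direction is determined by the past, so the bound for fixed $h$ applies conditionally, and the bounds for the blocks multiply.
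\end{remark}

\begin{remark}[Sources]
Bounding a Hilbert norm by predictable linear functionals is a familiar device in approachability, martingale inequalities and online learning; see Blackwell \cite{Blackwell}, Pinelis \cite{Pinelis}, and Rakhlin and Sridharan \cite{RS}. Its use in place of compactification is, as far as we know, the new point of this note.

The other steps shorten known arguments. From \cite{BCC} we take the Laplace transform in time, the monotonicity of the kernels, hypercontractivity, and the test against exponentials of nonnegative functions. The passage to two Brownian paths with a frequency cutoff belongs to the theory of intersection local times \cite{Chen10}, and is the route taken for the wave equation in \cite{WXZ}, the work closest to ours. The use of Jensen's inequality in Lemma~\ref{L:lower} comes from \cite[Section 3]{BCR}, and the use of stationarity there parallels \cite{WXZ}. No result of these works is assumed below.
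\end{remark}

Two exponents recur, and we abbreviate them as
\[
a=\frac{4-\alpha}2,\qquad b=\frac{3-\alpha}2=a-\frac12.
\]
Thus $t_p^a=(p-1)^{1/2}t^a$. Stirling's formula will be used in the forms $(n/\e)^n=n!\,\e^{o(n)}$ and $\Gamma(an+1)=a^{an}(n!)^a\e^{o(n)}$.

Section~\ref{S:Pre} sets up the chaos kernels and rewrites $\cM$ as a Sobolev constant. Section~\ref{S:Solv} reduces solvability to the convergence of the chaos series. Sections~\ref{S:upper} and~\ref{S:lower} give matching bounds, from which both theorems are read off in Section~\ref{S:end}.

\section{Some preliminaries}\label{S:Pre}

\subsection{Malliavin calculus and the chaos kernels}

Let $\cH$ be the completion of $\cD$, and give $\Omega$ the $\sigma$-field generated by $W$. We write $I_n$ for the multiple integral, $\delta$ for the Skorohod integral and $\widetilde f$ for the symmetrization of $f$. We use the following standard facts \cite[Chapter 1]{Nualart}, in which $\varphi\in\cD$.
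\begin{enumerate}[label=(M\arabic*)]
\item Multiple integrals of different orders are orthogonal, and $\E[I_n(f)I_n(g)]=n!\langle\widetilde f,\widetilde g\rangle_{\Hn}$. The variables $I_n(\varphi^{\otimes n})$ span a dense subspace of $L^2(\Omega)$, and
$\exp(W(\varphi)-\frac12\|\varphi\|_\cH^2)=\sum_nI_n(\varphi^{\otimes n})/n!$.
\item For $p\ge2$, $\|I_n(f)\|_p\le(p-1)^{n/2}\|I_n(f)\|_2$.
\item The operator $\delta$ is closed, $\E\,\delta(v)=0$, and
\[
\E[\delta(v)I_n(\varphi^{\otimes n})]=n\,\E[\langle v,\varphi\rangle_\cH\, I_{n-1}(\varphi^{\otimes(n-1)})].
\]
If $v$ is obtained by applying $I_n$ to the first $n$ variables of $f\in\cH^{\otimes(n+1)}$, then $\delta(v)=I_{n+1}(f)$.
\end{enumerate}

For a finite complex measure $m$ on $(\R^d)^n$, put
$\|m\|_{\Hn}^2=\int|\cF m|^2d\mu^{\otimes n}\in[0,\infty]$.
If $m$ is real and compactly supported and this norm is finite, then $m\in\Hn$, by mollification. In that case Fubini's theorem gives, for $\varphi_1,\dots,\varphi_n\in\cD$,
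\begin{equation}\label{E:pair}
\langle m,\varphi_1\otimes\dots\otimes\varphi_n\rangle_{\Hn}=\int\prod_{k=1}^n(\gamma*\varphi_k)(x_k)\,m(d\mathbf x).
\end{equation}
Each $\gamma*\varphi_k$ is bounded and continuous, because $\cF\varphi_k\in L^1(\mu)$.

\begin{lemma}\label{L:pos}
If $m$ and $m'$ are finite measures with $|m|\le m'$, then $\|m\|_{\Hn}\le\|m'\|_{\Hn}$.
\end{lemma}

\begin{proof}
The finite measure $\mu_\eps=\e^{-\eps|\xi|^2}\mu$ has a bounded Fourier transform $\gamma_\eps$. It is nonnegative, being the convolution of $\gamma$ with a Gaussian density. Hence
\[
\int|\cF m|^2d\mu_\eps^{\otimes n}=\iint\prod_{k=1}^n\gamma_\eps(x_k-y_k)\,m(d\mathbf x)\,\overline m(d\mathbf y)\le\int|\cF m'|^2d\mu_\eps^{\otimes n}.
\]
Let $\eps\downarrow0$.
\end{proof}

\begin{definition}\label{D:Sol}
A square-integrable random field $u$ on $[0,T)\times\R^d$ is a \emph{solution} of \eqref{E:SWE} if, for every $(t,x)$,
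\[
u(t,x)=1+\sqrt\theta\,\delta(v_{t,x}),\qquad v_{t,x}(dy)=\int_0^tG(t-s,x-dy)\,u(s,y)\,ds.
\]
In accordance with \eqref{E:pair}, the second formula means that $v_{t,x}\in{\rm Dom}\,\delta$ and that, for all $\varphi\in\cD$,
\begin{equation}\label{E:v}
\langle v_{t,x},\varphi\rangle_\cH=\int_0^t\!\!\int_{\R^d}G(t-s,x-dy)\,(\gamma*\varphi)(y)\,u(s,y)\,ds
\end{equation}
as a Bochner integral in $L^2(\Omega)$.
\end{definition}

The order of the two integrations is discussed in Remark~\ref{R:order}. Iterating the equation leads to the series
\begin{equation}\label{E:Series}
u(t,x)=\sum_{n\ge0}\theta^{n/2}I_n\big(f_n(\cdot,x;t)\big),
\end{equation}
where $f_0=1$ and, with $x_{n+1}=x$ and $\Sigma_n(t)=\{\mathbf s\in(0,\infty)^n:s_1+\dots+s_n<t\}$,
\[
f_n(d\mathbf x,x;t)=\int_{\Sigma_n(t)}\prod_{k=1}^nG(s_k,x_{k+1}-dx_k)\,d\mathbf s.
\]
These are finite, nonnegative, compactly supported measures. They increase with $t$, changing $x$ translates them, and
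\begin{equation}\label{E:rec}
f_n(d\mathbf x,x;t)=\int_0^tG(t-s,x-dx_n)\,f_{n-1}(dx_1\cdots dx_{n-1},x_n;s)\,ds.
\end{equation}
With $\eta_k=\xi_1+\dots+\xi_k$, their Fourier transforms are
\begin{equation}\label{E:Ffn}
\cF f_n(\cdot,0;t)(\boldsymbol\xi)=\int_{\Sigma_n(t)}\prod_{k=1}^n\frac{\sin(s_k|\eta_k|)}{|\eta_k|}\,d\mathbf s
=t^{2n}\,\cF f_n(\cdot,0;1)(t\boldsymbol\xi).
\end{equation}
Assumption H therefore gives
\begin{equation}\label{E:An}
\|\widetilde f_n(\cdot,x;t)\|_{\Hn}=t^{an}A_n,\qquad A_n:=\|\widetilde f_n(\cdot,0;1)\|_{\Hn}.
\end{equation}

\subsection{The variational constant}

Let $\|g\|_{W^{1,2}}^2=\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2$. The constant that appears naturally in the proofs is
\[
\kappa=\sup\big\{\|g^2\|_\cH:\ g\in\cD,\ \|g\|_{W^{1,2}}=1\big\}.
\]

\begin{lemma}\label{L:kappa}
We have $0<\kappa<\infty$ and $\kappa=2^{-\alpha/4}\cM^{a/2}$.
\end{lemma}

\begin{proof}
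Since $\mu\ne0$, $\kappa>0$. Take a partition of unity $(\chi_j)_{j\in\mathbb Z^d}$ formed by the integer translates of a nonnegative test function supported in a cube $Q$. For $\varphi\in\cD$ supported in $Q+j$, Young's inequality gives $\|\varphi\|_\cH^2\le\gamma(Q-Q)\|\varphi\|_{L^2}^2$. So, by the Sobolev embedding on $Q$,
\[
\|g^2\|_\cH\le\sum_j\|\chi_jg^2\|_\cH\le C\sum_j\|g\|^2_{L^4(Q+j)}\le C'\|g\|_{W^{1,2}}^2.
\]

For $k>0$, the inequality $\kappa\le k$ says that $\|g^2\|_\cH\le k\|g\|^2_{W^{1,2}}$ on $\cD$. Replacing $g$ by $c^{d/2}g(c\,\cdot)$ preserves $\|g\|_{L^2}$, and multiplies $\|g^2\|_\cH$ by $c^{\alpha/2}$ and $\|\nabla g\|_{L^2}^2$ by $c^2$. Choosing $c$ with $kc^a=1/2$, we see that $\kappa\le k$ is equivalent to
\[
\langle g^2*\gamma,g^2\rangle_{L^2}^{1/2}\le\tfrac12(2k)^{2/a}\|g\|_{L^2}^2+\tfrac12\|\nabla g\|_{L^2}^2\qquad\text{for all }g\in\cD.
\]
By Fatou's lemma this extends to $W^{1,2}(\R^d)$, so it is equivalent to $\cM\le\frac12(2k)^{2/a}$. Hence $\cM=\frac12(2\kappa)^{2/a}$, which is the stated formula.
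\end{proof}

Our bounds will depend on $\theta$, $p$ and $t$ only through
\begin{equation}\label{E:z}
z=\sqrt\theta\,\kappa\,(t_p/a)^a.
\end{equation}

\section{Solvability}\label{S:Solv}

Here we establish the usual criterion for existence and uniqueness.

\begin{theorem}\label{T:Solv}
Each $f_n(\cdot,x;t)$ belongs to $\Hn$. For $T\in(0,\infty]$, equation \eqref{E:SWE} has a solution on $[0,T)\times\R^d$ if and only if the series \eqref{E:Series} converges in $L^2(\Omega)$ for all $t<T$. The solution is then unique and equal to this series.
\end{theorem}

We begin with the Laplace transform of the kernels. Set
\[
L_n=\int_0^\infty\e^{-t}\widetilde f_n(\cdot,0;t)\,dt,\qquad
r(\xi)=\int_0^\infty\e^{-t}\,\frac{\sin(t|\xi|)}{|\xi|}\,dt=\frac1{1+|\xi|^2}.
\]
By \eqref{E:Ffn}, $\cF L_n$ is the symmetrization of $\prod_{k=1}^nr(\eta_k)$. Since the kernels increase with time, $\e^{-t}\widetilde f_n(\cdot,0;t)\le L_n$ for every $t$. Taking $t=an$, we obtain from Lemma~\ref{L:pos} and \eqref{E:An} that
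\begin{equation}\label{E:AL}
(an/\e)^{an}A_n\le\|L_n\|_{\Hn}.
\end{equation}
The next lemma shows that the right-hand side is finite. It will also control the high frequencies in Section~\ref{S:upper}.

\begin{lemma}\label{L:high}
The constant $C_0=\int r^{7/4}d\mu$ is finite, and for all $\Lambda\ge0$ and $n\ge1$,
\[
\int_{\{\min_k|\xi_k|\ge\Lambda\}}|\cF L_n|^2\,d\mu^{\otimes n}\le C_0^n\,(1+\Lambda^2/4)^{-\lfloor n/2\rfloor/4}.
\]
\end{lemma}

\begin{proof}
We have $C_0<\infty$ because $\mu\{|\xi|\le s\}=Cs^\alpha$ and $\alpha<7/2$. The function
\[
r(\xi)^{7/8}=\frac1{\Gamma(7/8)}\int_0^\infty s^{-1/8}\e^{-s}\e^{-s|\xi|^2}ds
\]
is the Fourier transform of a probability measure $m'$. Lemma~\ref{L:pos}, with $m(dx)=\e^{-i\eta\cdot x}m'(dx)$, gives the well-known bound
\begin{equation}\label{E:shift}
\int r(\xi+\eta)^{7/4}\mu(d\xi)\le C_0\qquad\text{for all }\eta\in\R^d.
\end{equation}
The domain of integration in the lemma is invariant under permutations, so by Jensen's inequality we may replace $|\cF L_n|^2$ by $\prod_kr(\eta_k)^2$. On this domain $|\eta_{2j}-\eta_{2j-1}|\ge\Lambda$, so one member of each pair $\eta_{2j-1},\eta_{2j}$ has length at least $\Lambda/2$. Therefore
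\[
\prod_{k=1}^nr(\eta_k)^2\le(1+\Lambda^2/4)^{-\lfloor n/2\rfloor/4}\prod_{k=1}^nr(\eta_k)^{7/4}.
\]
Now integrate in $\xi_n,\dots,\xi_1$, in this order, using \eqref{E:shift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Solv}]
By \eqref{E:AL} and Lemma~\ref{L:high} with $\Lambda=0$, $A_n<\infty$. Since $0\le f_n\le n!\,\widetilde f_n$, Lemma~\ref{L:pos} shows that $f_n(\cdot,x;t)\in\Hn$.

Let $u$ be a solution, let $\varphi\in\cD$, and put $w_n(t,x)=\E[u(t,x)I_n(\varphi^{\otimes n})]/n!$. By (M3) and \eqref{E:v}, $w_0=1$ and
\[
w_n(t,x)=\sqrt\theta\int_0^t\!\!\int_{\R^d}G(t-s,x-dy)\,(\gamma*\varphi)(y)\,w_{n-1}(s,y)\,ds.
\]
By \eqref{E:pair} and \eqref{E:rec}, it follows that $w_n(t,x)=\theta^{n/2}\langle f_n(\cdot,x;t),\varphi^{\otimes n}\rangle_{\Hn}$. So, by (M1), \eqref{E:Series} is the chaos expansion of $u(t,x)$. This proves uniqueness and the necessity of convergence.

Conversely, suppose that $\sum_n\theta^nn!\,t^{2an}A_n^2<\infty$ for all $t<T$, and define $u$ by \eqref{E:Series}. Fix $(t,x)$, and let $v_n$ be obtained by applying $I_n$ to the first $n$ variables of $f_{n+1}(\cdot,x;t)$. The symmetrization of $f_{n+1}$ in these variables is at most $(n+1)\widetilde f_{n+1}$. By Lemma~\ref{L:pos},
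\[
\E\|v_n\|_\cH^2\le(n+1)\,(n+1)!\,t^{2a(n+1)}A_{n+1}^2.
\]
The extra factor $n+1$ does not change the radius of convergence of a power series, so $v=\sum_n\theta^{n/2}v_n$ converges in $L^2(\Omega;\cH)$. By (M3), $v\in{\rm Dom}\,\delta$ and $1+\sqrt\theta\,\delta(v)=u(t,x)$. Finally, $v$ satisfies \eqref{E:v}: for $\psi\in\cD$, the inner product of either side with $I_n(\psi^{\otimes n})$ is $n!\,\theta^{n/2}\langle f_{n+1}(\cdot,x;t),\psi^{\otimes n}\otimes\varphi\rangle_{\cH^{\otimes(n+1)}}$.
\end{proof}

\begin{remark}\label{R:order}
The random field studied in \cite{BCC} is the series \eqref{E:Series}; see Theorem 2.2 there. Their Definition 2.1 is written with $\delta$ applied to $G(t-s,x-dy)u(s,y)$ for fixed $s$, and the $ds$-integral outside. The mean of this integrand is $G(t-s,x-\cdot)$, which lies in $\cH$ only if $\alpha<2$. For $\alpha\ge2$ the time integral must therefore be taken first, as in Definition~\ref{D:Sol} and in \cite{WXZ}.

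For $\alpha<2$, Theorem~\ref{T:Solv} holds with either order. The uniqueness proof is the same. The $n$-th kernel of the integrand has a Fourier transform of modulus $\theta^{n/2}|\cF G(t-s,\cdot)(\xi+\eta_n)|\,|\cF\widetilde f_n(\cdot,0;s)(\boldsymbol\xi)|$. By Lemma~\ref{L:pos}, its norm is at most $\theta^{n/2}\|G(t-s,\cdot)\|_\cH\,s^{an}A_n$. So the integrand is bounded in the graph norm of $\delta$ for $s\le t$, and $\delta$ commutes with the $ds$-integral.
\end{remark}

\section{Upper bound}\label{S:upper}

This section bounds each term of the chaos series. Recall $z$ from \eqref{E:z}.

\begin{theorem}\label{T:Upper}
For every $\eps>0$ there is $C_\eps<\infty$ such that, for all $n\ge0$, $p\ge2$, $t>0$ and $x\in\R^d$,
\[
\theta^{n/2}\big\|I_n(f_n(\cdot,x;t))\big\|_p\le C_\eps\,\frac{(\e^{\eps}z)^n}{(n!)^b}.
\]
\end{theorem}

Let $B$ be a Brownian motion in $\R^d$ with generator $\Delta$. It starts from $x$ under $\E_x$, and from $0$ under $\E$. Let $\tau$ be an independent exponential time of mean one, and set
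\[
e_x(\xi)=\e^{-i\xi\cdot x},\qquad X_t(\xi)=\int_0^te_{B_s}(\xi)\,ds.
\]
By independence of the increments of $B$,
\[
\E\int_{0<s_n<\dots<s_1<\tau}\prod_{k=1}^n\e^{-i\xi_k\cdot B_{s_k}}\,d\mathbf s
=\prod_{k=1}^n\int_0^\infty\e^{-s}\e^{-s|\eta_k|^2}ds=\prod_{k=1}^nr(\eta_k).
\]
Summing over the $n!$ orderings of the times gives Kac's moment formula
\begin{equation}\label{E:Kac}
\E\prod_{k=1}^nX_\tau(\xi_k)=n!\,\cF L_n(\xi_1,\dots,\xi_n).
\end{equation}

We also need the Feynman--Kac formula \cite[Section 6]{Simon}: for a bounded continuous real function $V$, the operators
\[
P_tg(x)=\E_x\big[\e^{\int_0^tV(B_s)ds}g(B_t)\big]
\]
form the semigroup generated on $L^2(\R^d)$ by the self-adjoint operator $\Delta+V$.

The following lemma is the main step of the proof.

\begin{lemma}\label{L:key}
Let $\nu\le\mu$ be a finite nonnegative measure, and let $0<\lambda<1/\kappa$. Then
\[
\E\exp\big(\lambda\|X_\tau\|_{L^2(\nu)}\big)<\infty.
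\]
\end{lemma}

\begin{proof}
Regard the complex space $L^2(\nu)$ as a real Hilbert space, with inner product $\langle h,h'\rangle={\rm Re}\int h\overline{h'}\,d\nu$ and norm $\|\cdot\|$. Put $c=\nu(\R^d)^{1/2}$ and $q=\lambda\kappa<1$. Then $\|e_x\|=c$ and $\|X_t-X_s\|\le c|t-s|$.

\medskip\noindent\emph{Step 1. A fixed direction.}
For $\|h\|\le1$, the potential $V_h(x)=\lambda\langle h,e_x\rangle$ is continuous and $|V_h|\le\lambda c$. For $g\in\cD$,
\[
\int V_hg^2\,dx=\lambda\langle h,\cF(g^2)\rangle\le\lambda\|g^2\|_\cH\le q\|g\|_{L^2}^2+\|\nabla g\|_{L^2}^2.
\]
Thus $\Delta+V_h\le q$, and its semigroup satisfies $\|P_t\|_{L^2\to L^2}\le\e^{qt}$. Let $\ell\ge1$, let $O$ be the ball with center $x$ and radius $\ell^2$, and let $p_1$ be the density of $B_1-B_0$. Splitting according to whether $B_\ell\in O$, and using the Cauchy--Schwarz inequality and a Gaussian tail bound, we get
\begin{align*}
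\E_x\,\e^{\int_0^\ell V_h(B_s)ds}
&\le P_1P_{\ell-1}1_O(x)+\e^{\lambda c\ell}\,\bP(|B_\ell-B_0|\ge\ell^2)\\
&\le\e^{\lambda c}\,\|p_1\|_{L^2}\,\e^{q(\ell-1)}|O|^{1/2}+2^{d/2}\e^{\lambda c\ell-\ell^3/8}
\ \le\ C\ell^d\e^{q\ell},
\end{align*}
where $C$ does not depend on $x$, $h$ or $\ell$. Since $q<1$, we can fix $\ell$ so large that
\begin{equation}\label{E:block}
\E_x\,\e^{\int_0^\ell V_h(B_s)ds}\le\e^{\ell-2}\qquad\text{for all }x\in\R^d\text{ and }\|h\|\le1.
\end{equation}

\medskip\noindent\emph{Step 2. The direction chosen by the past.}
Fix $\rho>\lambda c^2\ell^2/2$, and let $\Phi(y)=(\rho^2+\|y\|^2)^{1/2}$. By concavity of the square root,
\[
\Phi(y+w)=\sqrt{\Phi(y)^2+2\langle y,w\rangle+\|w\|^2}\le\Phi(y)+\Big\langle\frac y{\Phi(y)},w\Big\rangle+\frac{\|w\|^2}{2\rho}.
\]
Apply this with $y=X_{k\ell}$ and $w=X_{(k+1)\ell}-X_{k\ell}$, and write $h_k=X_{k\ell}/\Phi(X_{k\ell})$. As $\|w\|\le c\ell$,
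\[
\lambda\Phi(X_{(k+1)\ell})\le\lambda\Phi(X_{k\ell})+\int_{k\ell}^{(k+1)\ell}V_{h_k}(B_s)\,ds+1.
\]
The vector $h_k$ has norm at most one and depends only on the path up to time $k\ell$. The Markov property and \eqref{E:block} therefore give
\[
\E\,\e^{\lambda\Phi(X_{(k+1)\ell})}\le\e^{\ell-1}\,\E\,\e^{\lambda\Phi(X_{k\ell})},
\qquad\text{hence}\qquad
\E\,\e^{\lambda\|X_{k\ell}\|}\le\e^{\lambda\rho+k(\ell-1)}.
\]
The event $\{k\ell\le\tau<(k+1)\ell\}$ is independent of $B$ and has probability at most $\e^{-k\ell}$. On it, $\|X_\tau\|\le\|X_{k\ell}\|+c\ell$. We conclude that
\[
\E\,\e^{\lambda\|X_\tau\|}\le\e^{\lambda(\rho+c\ell)}\sum_{k\ge0}\e^{-k}<\infty.\qedhere
\]
\end{proof}

Minkowski's inequality now joins the low and the high frequencies.

\begin{lemma}\label{L:Ln}
We have $\limsup_{n\to\infty}\|L_n\|_{\Hn}^{1/n}\le\kappa$.
\end{lemma}

\begin{proof}
Let $X'$ be an independent copy of $X_\tau$. For a finite symmetric measure $\nu$, put $Y_\nu=\int X_\tau\overline{X'}\,d\nu$. This variable is real, because $X_\tau(-\xi)=\overline{X_\tau(\xi)}$. Since $|X_\tau|\le\tau$, Fubini's theorem applies, and \eqref{E:Kac} yields
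\begin{equation}\label{E:Y}
\E\,Y_\nu^n=(n!)^2\int|\cF L_n|^2\,d\nu^{\otimes n}.
\end{equation}
Fix $0<\lambda<1/\kappa$ and $0<\Lambda<\Lambda'$. Let $\nu$ and $\nu'$ be the restrictions of $\mu$ to $\{|\xi|<\Lambda\}$ and to $\{\Lambda\le|\xi|<\Lambda'\}$. Let $m$ be the even number in $\{n,n+1\}$. By the Cauchy--Schwarz inequality and Lemma~\ref{L:key},
\[
\E\,Y_\nu^m\le\big(\E\|X_\tau\|_{L^2(\nu)}^m\big)^2\le\big(C\,m!\,\lambda^{-m}\big)^2,\qquad C=C(\lambda,\Lambda).
\]
By \eqref{E:Y} and Lemma~\ref{L:high}, $\E\,Y_{\nu'}^m\le(m!)^2C_0^m(1+\Lambda^2/4)^{-m/8}$. Hence
\[
\big(\E\,Y_{\nu+\nu'}^n\big)^{1/n}\le\|Y_\nu\|_m+\|Y_{\nu'}\|_m
\le(m!)^{2/m}\Big(C^{2/m}\lambda^{-2}+C_0(1+\Lambda^2/4)^{-1/8}\Big).
\]
As $\Lambda'\to\infty$, the left-hand side increases to $(n!\,\|L_n\|_{\Hn})^{2/n}$, by \eqref{E:Y}. Since $(m!)^{1/m}\sim(n!)^{1/n}$,
\[
\limsup_{n\to\infty}\|L_n\|_{\Hn}^{2/n}\le\lambda^{-2}+C_0(1+\Lambda^2/4)^{-1/8}.
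\]
Let $\Lambda\to\infty$ and $\lambda\uparrow1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Upper}]
By (M2), \eqref{E:An} and \eqref{E:AL}, for $n\ge1$,
\[
\theta^{n/2}\big\|I_n(f_n(\cdot,x;t))\big\|_p\le\theta^{n/2}\,t_p^{an}\sqrt{n!}\,A_n
\le z^n\,\sqrt{n!}\,(\e/n)^{an}\,\kappa^{-n}\|L_n\|_{\Hn}.
\]
The coefficient of $z^n$ is finite and does not depend on $p$, $t$ or $x$. By Lemma~\ref{L:Ln} and Stirling's formula, it is at most $(n!)^{-b}\e^{o(n)}$.
\end{proof}

\section{Lower bound}\label{S:lower}

We turn to the matching estimate from below.

\begin{theorem}\label{T:Lower}
For every $\eps>0$ there is $c_\eps>0$ such that, for all $1\le n\le N$, $p\ge2$, $t>0$ and $x\in\R^d$,
\[
\|u_N(t,x)\|_p\ge c_\eps\,\frac{(\e^{-\eps}z)^n}{(n!)^b}.
\]
If the series \eqref{E:Series} converges in $L^2(\Omega)$, its sum satisfies the same bound for all $n\ge1$.
\end{theorem}

Let $\cD_+=\{\varphi\in\cD:\varphi\ge0,\ \|\varphi\|_\cH=1\}$. This set is invariant under translations and under the maps $\varphi\mapsto t^{\alpha/2-d}\varphi(\cdot/t)$. So \eqref{E:Ffn} and Assumption H show that
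\begin{equation}\label{E:Un}
\sup_{\varphi\in\cD_+}\langle f_n(\cdot,x;t),\varphi^{\otimes n}\rangle_{\Hn}=t^{an}U_n,
\end{equation}
where $U_n$ does not depend on $(t,x)$. All these inner products are nonnegative, by \eqref{E:pair}.

\begin{lemma}\label{L:lower}
For each $k\in(0,\kappa)$ there is $c>0$ such that $\Gamma(an+1)\,U_n\ge c\,k^n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Choose $g\in\cD$ with $\|g\|_{W^{1,2}}=1$ and $\|g^2\|_\cH\ge k$. Let $\varphi=g^2/\|g^2\|_\cH\in\cD_+$ and $V=\gamma*\varphi$. Then $V$ is bounded and nonnegative, and $\int Vg^2dx=\|g^2\|_\cH\ge k$.

Define $Sh=(1-\Delta)^{-1}(Vh)$, where $(1-\Delta)^{-1}$ is convolution with the probability measure $\int_0^\infty\e^{-t}G(t,\cdot)\,dt$. The operator $S$ preserves positivity. Taking Laplace transforms in \eqref{E:rec}, and using \eqref{E:pair} and \eqref{E:Un}, we find that for every $x$,
\[
S^n1(x)=\int_0^\infty\e^{-t}\langle f_n(\cdot,x;t),\varphi^{\otimes n}\rangle_{\Hn}\,dt\le\Gamma(an+1)\,U_n.
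\]
On $W^{1,2}(\R^d)$ we have $\langle Sh,h'\rangle_{W^{1,2}}=\int Vhh'\,dx$, so $S$ is a bounded, self-adjoint, nonnegative operator on this space. Jensen's inequality for the spectral measure of the unit vector $g$ gives
\[
k^{n+1}\le\langle Sg,g\rangle_{W^{1,2}}^{n+1}\le\langle S^{n+1}g,g\rangle_{W^{1,2}}=\int Vg\,S^ng\,dx.
\]
Since $|S^ng|\le\|g\|_{L^\infty}S^n1$, the last integral is at most $\|Vg\|_{L^1}\|g\|_{L^\infty}\,\Gamma(an+1)\,U_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Lower}]
For $\varphi\in\cD_+$ and $s>0$, let $Z=\exp(sW(\varphi)-s^2/2)$. Then $\|Z\|_{p/(p-1)}=\e^{s^2/(2(p-1))}$. By H\"older's inequality and (M1),
\[
\e^{s^2/(2(p-1))}\,\|u_N(t,x)\|_p\ge\E[u_N(t,x)Z]=\sum_{j=0}^N\theta^{j/2}s^j\langle f_j(\cdot,x;t),\varphi^{\otimes j}\rangle_{\cH^{\otimes j}}.
\]
This also holds for $N=\infty$ if the series converges in $L^2(\Omega)$. All the terms are nonnegative. Keep the one with $j=n$, take the supremum over $\varphi$, and choose $s^2=n(p-1)$. By Lemma~\ref{L:lower} with $k=\e^{-\eps/2}\kappa$,
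\[
\|u_N(t,x)\|_p\ge\theta^{n/2}\,t_p^{an}\,(n/\e)^{n/2}\,U_n
\ge c\,(\e^{-\eps/2}z)^n\,\frac{a^{an}(n/\e)^{n/2}}{\Gamma(an+1)}.
\]
By Stirling's formula, the last fraction equals $(n!)^{-b}\e^{o(n)}$.
\end{proof}

\section{Proofs of the main results}\label{S:end}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Here $b>0$. Fix $\eps>0$. Since $y^n/n!\le\e^y$ for $y\ge0$,
\[
\frac{(\e^\eps z)^n}{(n!)^b}\le\e^{-\eps n}\exp\big(b\,(\e^{2\eps}z)^{1/b}\big).
\]
By Theorem~\ref{T:Upper}, the series \eqref{E:Series} converges in $L^p(\Omega)$ for all $p\ge2$ and $t>0$. By Theorem~\ref{T:Solv}, it is the unique solution. Summing over $n$ gives
\[
\log\|u(t,x)\|_p\le b\,(\e^{2\eps}z)^{1/b}+\log\frac{C_\eps}{1-\e^{-\eps}}.
\]
For the opposite bound, let $y=(\e^{-\eps}z)^{1/b}$ and take $n=\lfloor y\rfloor$ in Theorem~\ref{T:Lower}. As $z\to\infty$,
\[
\log\|u(t,x)\|_p\ge b\log\frac{y^n}{n!}+\log c_\eps=(1+o(1))\,b\,(\e^{-\eps}z)^{1/b}.
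\]
Both bounds depend on $(p,t)$ only through $z$, and $\eps$ is arbitrary. Hence, as $t_p\to\infty$,
\[
\log\|u(t,x)\|_p\sim b\,z^{1/b}=b\,\big(\sqrt\theta\,2^{-\alpha/4}\big)^{1/b}\Big(\frac{\cM^{1/2}}a\Big)^{a/b}\,t_p^{a/b}
=\mathsf K\,t_p^{\frac{4-\alpha}{3-\alpha}},
\]
where we used Lemma~\ref{L:kappa}. This is \eqref{E:Main}. The limits \eqref{E:tMain} and \eqref{E:pMain} follow because $\log\E|u(t,x)|^p=p\log\|u(t,x)\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Critical}]
Now $a=1/2$ and $b=0$. By Lemma~\ref{L:kappa},
\[
z^2=2\theta\kappa^2(p-1)t=t/T_p.
\]
If $t<T_p$, choose $\eps$ with $\e^\eps z<1$. Theorem~\ref{T:Upper} shows that \eqref{E:Series} converges in $L^p(\Omega)$. With Theorem~\ref{T:Solv}, this proves (i).

If $t>T_p$, choose $\eps$ with $\e^{-\eps}z>1$. Theorem~\ref{T:Lower} gives $\|u_N(t,x)\|_p\ge c_\eps(\e^{-\eps}z)^N\to\infty$. For $p=2$, this excludes a solution beyond $T_2$, by Theorem~\ref{T:Solv}. For $T_p<t<T_2$, the last assertion of Theorem~\ref{T:Lower} gives $\|u(t,x)\|_p=\infty$.
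\end{proof}

\end{document}
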